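\documentclass[onecolumn]{autart}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\rm E}}
\newcommand{\PP}{{\rm P}}
\newcommand{\hE}{\widehat{\rm E}}
\newcommand{\hP}{\widehat{\rm P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\sat}{\operatorname{sat}_\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\begin{frontmatter}

\title{Stochastic Source Seeking with Heading and Sensor Noise: A Sharp Threshold and Optimal Forward Velocity Regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when a vehicle of bounded speed and without position information can find the source of a static field, if its angular velocity and its scalar sensor are corrupted by white noises of intensities $\sigma_\theta$ and $\sigma$. The critical fields decay like $-\kappa\log|x|$, as does any power law measured in decibels. For a unicycle with the sensor at its center, some causal controller reaches a given neighborhood of the source in finite mean time from every pose if and only if $\kappa>\sigma\sigma_\theta$. The bound holds for controllers with unlimited memory that know the field and the initial pose. We find the optimal tail exponent of the search time in every dimension, and show that a three-state stochastic extremum seeking law, which knows neither the field nor the pose, comes arbitrarily close to it. In three dimensions, if $\kappa<\sigma\sigma_\theta/\sqrt2$, every controller misses a distant source forever with high probability. Mounting the sensor off the center, by any distance, lowers the threshold to zero. The main tool is a stochastic averaging lemma that is uniform over all causal controllers.
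\end{abstract}

\end{frontmatter}

\section{Introduction}

{\it Source seeking} asks a vehicle to travel to the origin of a signal, such as a radio transmitter or a chemical leak, guided only by the signal strength along its own path. When the position cannot be measured, the prevailing tool is {\it extremum seeking} (ES) \cite{KW}. ES laws for the unicycle tune the forward velocity \cite{Zhang}, the angular velocity \cite{Cochran}, or both \cite{Ghods}. Stochastic versions, built on the averaging theory of \cite{LKavg}, appear in \cite{LKsource,Lin}. Our starting point is the work of Lin, Song, You and Krstic \cite{Lin}. They proved local convergence for quadratic maps, and showed that forward velocity regulation lets a vehicle with a front-mounted sensor almost stop near the source.

These results are sufficient conditions for particular controllers, and they assume exact kinematics. A vehicle with exact kinematics, however, can integrate its own commands. It then knows its position up to a rigid motion, and it can average away any sensor noise. The lack of position information becomes a real constraint once the heading drifts. Two basic questions then arise. For a given quality of heading and sensor, can the source be found at all? And how much does ES lose against a controller that filters, maps and plans?

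In this work we answer both questions for white heading and sensor noise, of intensities $\sigma_\theta$ and $\sigma$. Far from the source every controller produces a motion that is diffusive, with a drift. If the sensor is at the vehicle center, we prove that in dimension $n$ the ratio of drift to diffusivity cannot exceed $\beta^*$ times the gradient, where
\begin{equation}\label{eq:betastar}
\beta^*=\frac{2}{\sigma\sigma_\theta\sqrt{n-1}} .
\end{equation}
The reason is that the displacement used to probe the field is itself randomized by the heading noise. The speed limit does not enter (\ref{eq:betastar}). For a field decaying like $-\kappa\log|x|$, it follows that the search time can have a finite moment of order $q>0$ exactly when
\begin{equation}\label{eq:alphastar}
q<\alpha^*:=\frac{\kappa}{\sigma\sigma_\theta\sqrt{n-1}}-\frac{n-2}{2}.
\end{equation}
Every such moment is made finite by a stochastic ES law that regulates the forward velocity only. With a sensor offset, as in \cite{Lin}, the same law makes any prescribed moment finite for every $\kappa>0$.

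Several earlier works allow noise. Convergence under noisy or switching measurements is proved in \cite{Stankovic,Azuma}, and recently, with exactly executed maneuvers, in \cite{WangS}. Brownian process noise in ES is treated in \cite{Guay}. The schemes in \cite{Mesquita,AKP} use exact measurements to realize, or to approximate, a Gibbs distribution of prescribed temperature. Our result shows that heading and sensor noise together put a positive floor under that temperature. Lower bounds for derivative-free optimization, such as \cite{Jamieson}, assume that queries can be placed exactly, and so do not see this effect.

The closest ideas come from the physics of chemotaxis. Strong et al. \cite{Strong} optimized bacterial strategies under sensing noise and rotational diffusion. Mattingly et al. \cite{Mattingly} bounded the drift speed in a shallow gradient by the square root of an information rate; see also \cite{Betancourt,Olsen}. Bayesian gradient sensing with motility noise, and the benefit of a finite body size, are studied in \cite{Novak,Auconi}. Positive feedback between motion and sensation, which our controller exploits, is discussed in \cite{Long}. To our knowledge these works contain neither a bound on the ratio of drift to diffusivity over all causal controllers nor a threshold for finding the source. On the mathematical side, we use a corrector in the manner of \cite{Kushner}, and we pass from drift to hitting times in the manner of Lamperti \cite{Lamperti}. The new technical step is an averaging error that is small relative to the controller's own activity, however small or intermittent this activity is.

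Section \ref{sec:problem} gives the model and the ES law. Section \ref{sec:analysis} derives the average system, proves the limit on all controllers, and shows that ES attains it. Section \ref{sec:examples} treats three families of fields. The two averaging lemmas are proved in the appendices.

\section{Problem Description and Control Scheme}\label{sec:problem}

We first state the search problem and specify the class of controllers against which ES is compared. We then present the ES law.

\subsection{Problem Description}

In the plane, the vehicle has center $x$, heading $\theta$, forward velocity $v$, angular velocity $\psi$, and a sensor at distance $R\ge0$ ahead of the center. In complex notation,
\begin{equation}\label{eq:unicycle}
\dd x=v\ee^{j\theta}\dd t,\qquad \dd\theta=\psi\,\dd t+\sigma_\theta\dd W,\qquad \dd Y=f(x+R\ee^{j\theta})\dd t+\sigma\dd B .
\end{equation}
Here $W$ and $B$ are independent standard Brownian motions, $\sigma,\sigma_\theta>0$, and $Y$ is the integrated sensor reading. The heading noise persists when $v=0$, as it does for a floating, hovering or swimming vehicle.

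We treat all dimensions $n\ge2$ together. Write the attitude as $Q_tA_t\in SO(n)$. The commanded part satisfies $\dot A=A\Psi$, where the skew-symmetric matrix $\Psi$ is the angular velocity input. The attitude error $Q$ is a Brownian motion on $SO(n)$. With $u=vAe_1$ and $w=RAe_1$, the model is
\begin{align}
\dd x&=Qu\,\dd t,\label{eq:x}\\
\dd Q&=-DQ\,\dd t+\sigma_\theta Q\,\dd W,\qquad D=(n-1)\sigma_\theta^2/2,\label{eq:Q}\\
\dd Y&=f(x+Qw)\,\dd t+\sigma\,\dd B,\label{eq:Y}
\end{align}
where now $W=\sum_{i<j}W^{ij}(e_je_i^T-e_ie_j^T)$ with independent standard Brownian motions $W^{ij}$. This amounts to adding isotropic white noise to the angular velocity, and for $n=2$ it is (\ref{eq:unicycle}). In this notation $\beta^*=\sqrt{2/D}/\sigma$.

A controller is {\it admissible} if $v$ and $\Psi$ are progressively measurable functionals of $Y$ and of an independent random seed, $\Psi$ is locally integrable, and $|v|\le\bar v$ for a fixed $\bar v>0$. The functionals may depend on $f$ and on the initial pose. By Girsanov's theorem each admissible controller determines a unique law $\PP$. Let $\mathcal F_t$ be the filtration generated by the seed and both noises; all stopping times refer to it. Conditionally on the past at a stopping time, the future is again a system (\ref{eq:x})--(\ref{eq:Y}) with an admissible controller. We use this restart property repeatedly.

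The source is at the origin. For a fixed $r_0>0$, the {\it search time} is
\[
\tau=\inf\{t\ge0:|x_t|\le r_0\}.
\]

\begin{assum}\label{ass}
The field $f$ is in $C^2(\mathbb R^n)$, and there are $K>0$, $\kappa\ge0$ and $\delta\in(0,1/2]$ such that
\begin{itemize}
\item[(a)] $|\nabla^jf(x)|\le K(1+|x|)^{-j}$ for $j=1,2$;
\item[(b)] $x\cdot\nabla f(x)=-\kappa+O(|x|^{-\delta})$ as $|x|\to\infty$;
\item[(c)] if $n=2$, then $|x||\nabla f(x)|\le\kappa+O(|x|^{-\delta})$ as $|x|\to\infty$.
\end{itemize}
\end{assum}

On bounded sets the field is arbitrary, and it may have any number of local maxima. Algebraically decaying signals have $\kappa=0$. Part (c) says that distant planar level sets are nearly circular. It is used only for the impossibility result.

\subsection{Control Scheme}\label{subsec:scheme}

Fix $0<b<\sqrt{2D}/\sigma$, $0<\varepsilon\le1$ and $V_c>0$, and put $\sat(\xi)=\tanh(\varepsilon\xi)/\varepsilon$. The control law is $\Psi=0$, $A=I$, and
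\begin{align}
v&=V_c\Big[1+\eta\big(b\sat(\xi)-\tfrac12b^2\sigma^2-\varepsilon\eta\big)\Big],\label{eq:law1}\\
\dot\eta&=-D\eta+v/V_c,\label{eq:law2}\\
\dd\bar J&=\varepsilon(\dd Y-\bar J\dd t),\qquad \varepsilon\,\dd\xi=\dd Y-(\bar J+\xi)\dd t.\label{eq:law3}
\end{align}
Thus $\xi$ is the sensor reading passed through a washout and a low-pass filter, with transfer function $s/((s+\varepsilon)(\varepsilon s+1))$. The state $\eta$ is a leaky odometer that forgets at the same rate as the heading.

The law in \cite{Lin} has the form $v=V_c+b\xi$. In (\ref{eq:law1}) the washed-out signal is demodulated by $\eta$, and the heading noise itself serves as the stochastic perturbation. The term $\frac12b^2\sigma^2$ cancels the Wong--Zakai correction. The saturation and the term $\varepsilon\eta$ keep the speed bounded. Indeed, with $c_b=D+b^2\sigma^2/2$,
\begin{equation}\label{eq:eta}
\dot\eta=1+\eta\big(b\sat(\xi)-c_b-\varepsilon\eta\big).
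\end{equation}
So $\eta$ stays in $[\eta_-,\eta_+]$, where $\eta_\pm$ is the positive root of $1+\eta(\pm b/\varepsilon-c_b-\varepsilon\eta)=0$. We start with $\eta_0$ in this interval and $\bar J_0=\xi_0=0$. We always take $V_c$ so small that $|v|\le\bar v$ and $V_c\eta_+\le\bar v/D$. The controller is then admissible. It uses no knowledge of the field or the pose.

\section{Performance Analysis}\label{sec:analysis}

Section \ref{subsec:average} obtains an average system that is valid for every admissible controller. Section \ref{subsec:limit} turns it into lower bounds on the search time, and Section \ref{subsec:es} proves the matching upper bounds for (\ref{eq:law1})--(\ref{eq:law3}). Throughout, $C$ and $c$ are positive constants that may change from line to line.

\subsection{Average System for Arbitrary Controllers}\label{subsec:average}

For any admissible controller define
\[
\dot p=-Dp+u,\qquad z=x-Qp,\qquad m=|p|^2+R^2,
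\]
with any $|p_0|\le\bar v/D$. Then $|p_t|\le\bar v/D$ for all $t$, and It\^o's formula gives
\begin{equation}\label{eq:z}
\dd z=2DQp\,\dd t-\sigma_\theta Q\,\dd W p .
\end{equation}
The input $u$ has disappeared. The size of $p$ measures how much the vehicle probes, and also how much it diffuses.

We say that a field $f\in C^2$ and a test function $\Phi\in C^3$ have {\it scale} $L\ge2$ if, on all of $\mathbb R^n$,
\begin{equation}\label{eq:scale}
|\nabla^jf|\le K'L^{-j}\ \ (j=1,2),\qquad |\nabla^j\Phi|\le K'L^{-j}\ \ (j=1,2,3),
\end{equation}
for a fixed constant $K'$. Put $T=L^{1/7}$.

For a time $a\ge0$, let $\hE_a$ denote conditional expectation given $\mathcal F_a$ in the {\it frozen experiment}. In this experiment the controller is unchanged, but after time $a$ the sensor reads the constant $f(x_a)$ plus noise. There $\hat B_s=(Y_s-Y_a-(s-a)f(x_a))/\sigma$ is a Brownian motion independent of $Q$, and the controls are functionals of $\hat B$. Averaging over the Haar measure on $SO(n)$ gives
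\begin{equation}\label{eq:haar}
H(g,p;g',p'):=\int(g\cdot Up)(g'\cdot Up')\,\dd U=\frac{(g\cdot g')(p\cdot p')}{n}+\ind_{\{n=2\}}\frac{(g\times g')(p\times p')}{2}.
\end{equation}
The averaged generator is
\begin{align}
\mathcal G_a&=\hE_a\Big[\frac Dn|p_{a+T}|^2\Delta\Phi(x_a)+\frac{2D}{\sigma}H\big(\nabla\Phi(x_a),p_{a+T};\nabla f(x_a),\mu_a\big)\Big],\label{eq:G}\\
\mu_a&=\int_a^{a+T}\ee^{-D(a+T-s)}(p_s+w_s)\,\dd\hat B_s .\notag
\end{align}

\begin{lem}\label{lem:avg}
Let $f,\Phi$ have scale $L$. Take any admissible controller and any bounded stopping time $\rho$, and put
\[
\mathcal E=L^{-1/2}\Big(1+L^{-2}\,\E\int_0^\rho m_t\,\dd t\Big).
\]
Then
\begin{equation}\label{eq:avg}
\E\Phi(x_\rho)-\Phi(x_0)=\E\int_0^\rho\mathcal G_a\,\dd a+O(\mathcal E).
\end{equation}
If $|\chi|\le K''L^{-2}$ and $\chi$ has Lipschitz constant $K''L^{-3}$, then uniformly for $s\in[0,T]$,
\begin{equation}\label{eq:shift}
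\E\int_0^\rho\chi(x_a)\,\hE_a|p_{a+s}|^2\,\dd a=\E\int_0^\rho\chi(x_t)|p_t|^2\dd t+O(\mathcal E).
\end{equation}
The implied constants depend only on $n,\sigma,\sigma_\theta,\bar v,R,K',K''$.
\end{lem}
\begin{pf}
See Appendix \ref{app:avg}. \qed
\end{pf}

Define $\gamma_\Phi=|\nabla\Phi||\nabla f|$ if $n=2$, and $\gamma_\Phi=|\nabla\Phi\cdot\nabla f|$ if $n\ge3$.

\begin{thm}\label{thm:floor}
In the setting of Lemma \ref{lem:avg} with $R=0$, every admissible controller satisfies
\begin{equation}\label{eq:floor}
\Big|\E\Phi(x_\rho)-\Phi(x_0)-\frac Dn\E\int_0^\rho|p_t|^2\Delta\Phi(x_t)\dd t\Big|\le\beta^*\frac Dn\E\int_0^\rho|p_t|^2\gamma_\Phi(x_t)\dd t+C\mathcal E .
\end{equation}
\end{thm}
\begin{pf}
By (\ref{eq:haar}), the term $H$ in (\ref{eq:G}) is at most $\gamma_\Phi(x_a)|p_{a+T}||\mu_a|/n$ in absolute value. Use $|p||\mu|\le(|p|^2+2D|\mu|^2)/(2\sqrt{2D})$, the It\^o isometry, and $\sqrt{2D}/\sigma=D\beta^*$. The second term of $\mathcal G_a$ is then bounded by
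\[
\beta^*\frac Dn\gamma_\Phi(x_a)\cdot\frac12\Big(\hE_a|p_{a+T}|^2+2D\int_0^T\ee^{-2D(T-s)}\hE_a|p_{a+s}|^2\dd s\Big).
\]
Insert this in (\ref{eq:avg}), and apply (\ref{eq:shift}) with $\chi=\Delta\Phi$ and $\chi=\gamma_\Phi$. Since $2D\int_0^T\ee^{-2D(T-s)}\dd s\le1$, we obtain (\ref{eq:floor}). \qed
\end{pf}

Theorem \ref{thm:floor} has a simple reading. A Langevin diffusion at temperature $1/\beta$ has generator $\mathcal D(\Delta+\beta\nabla f\cdot\nabla)$ and invariant density $\ee^{\beta f}$. A controller can choose its diffusivity $\mathcal D=D|p|^2/n$ as a function of the whole past, but it cannot make $\beta$ exceed $\beta^*$. No assumption on the shape of $f$ is involved.

\subsection{Fundamental Limit for a Centered Sensor}\label{subsec:limit}

\begin{thm}\label{thm:lower}
Let $R=0$, let Assumption \ref{ass} hold, and let $\alpha^*$ be given by (\ref{eq:alphastar}). There are $r_1,c,C>0$ such that, for every admissible controller and every initial pose with $|x_0|\ge r_1$:
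\par\noindent(i) if $\alpha^*>0$, then $\PP(\tau>t)\ge c\min\{1,(|x_0|^2/t)^{\alpha^*}\}$ for all $t>0$;
\par\noindent(ii) if $\alpha^*=0$, then $\PP(\tau>t)\ge c/\log t$ for all $t\ge2$;
\par\noindent(iii) if $\alpha^*<0$, then $\PP(\tau<\infty)\le C|x_0|^{2\alpha^*}$.
\end{thm}
\begin{pf}
Write $\alpha=\alpha^*=(2-n+\beta^*\kappa)/2$, and define
\[
\varphi_\alpha(r)=\frac{r^{2\alpha}-1}{2\alpha},\qquad\varphi_0(r)=\log r .
\]
This function is increasing, and $\varphi_\alpha(2)=-4^\alpha\varphi_\alpha(1/2)$.

{\it Step 1: one annulus.} Let $|x_0|=L$ be large. Let $\rho_L$ be the exit time from $\mathcal A_L=\{L/2<|x|<2L\}$, and let $\rho=\rho_L\wedge t$. Take a smooth cutoff $\vartheta$ that equals $1$ on $\{1/3\le|x|\le3\}$ and is supported in $\{1/4\le|x|\le4\}$. Replacing $f$ by $f(x_0)+\vartheta(x/L)(f-f(x_0))$ does not change the law up to time $\rho_L$. By Assumption \ref{ass}(a), the new field satisfies (\ref{eq:scale}) with $K'$ independent of $L$. Test functions given on $\mathcal A_L$ are extended with the same cutoff.

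First take $\Phi=(|x|/L)^l$ with $l=\beta^*K+1$. Then $\Delta\Phi-\beta^*\gamma_\Phi\ge cL^{-2}$ on $\mathcal A_L$. With $\mathcal M=\E\int_0^\rho|p|^2\dd t<\infty$, inequality (\ref{eq:floor}) gives $cL^{-2}\mathcal M\le C+CL^{-1/2}(1+L^{-2}\mathcal M)$. Hence $\mathcal M\le CL^2$ and $\mathcal E\le CL^{-1/2}$ for large $L$, uniformly in $t$ and in the controller.

Next take $\Phi=\varphi_\alpha(|x|/L)$. Since $\varphi_\alpha''+(n-1-\beta^*\kappa)\varphi_\alpha'/r=0$, Assumption \ref{ass} gives $\Delta\Phi-\beta^*\gamma_\Phi\ge-CL^{-2-\delta}$ on $\mathcal A_L$. Thus $\E\varphi_\alpha(|x_\rho|/L)\ge-CL^{-\delta}$, and so
\begin{equation}\label{eq:inward}
\PP(|x_\rho|=L/2)\le\frac{\varphi_\alpha(2)+CL^{-\delta}}{\varphi_\alpha(2)-\varphi_\alpha(1/2)}=:\pi(L),\qquad\frac{\pi(L)}{1-\pi(L)}=4^\alpha\big(1+O(L^{-\delta})\big).
\end{equation}

Finally take $\Phi=(|x|/L-1)^2$. Since $p$ is bounded, (\ref{eq:floor}) gives $\E\Phi(x_\rho)\le CtL^{-2}+CL^{-1/2}$. On the boundary of $\mathcal A_L$ we have $\Phi\ge1/4$. So there is $\Lambda>0$ such that, for large $L$,
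\begin{equation}\label{eq:stay}
\PP(\rho_L>t)\ge1/2\qquad\text{whenever }L\ge\Lambda\sqrt t .
\end{equation}

{\it Step 2: a chain of annuli.} Fix $k_0$ such that $2^{k_0}>r_0$, Step 1 applies for $L\ge2^{k_0}$, and $\pi(L)<1$ there. Put $r_1=2^{k_0+1}$ and $\pi_j=\pi(2^j)$. Define $\Gamma(k_0)=0$, $\Gamma(k_0+1)=1$ and
\[
(1-\pi_j)\big(\Gamma(j+1)-\Gamma(j)\big)=\pi_j\big(\Gamma(j)-\Gamma(j-1)\big),\qquad j>k_0 .
\]
The errors in (\ref{eq:inward}) are summable over dyadic scales, so
\begin{equation}\label{eq:Gamma}
c\,4^{\alpha j}\le\Gamma(j+1)-\Gamma(j)\le C4^{\alpha j}.
\end{equation}

Start the vehicle at radius $2^k$ with $k_0<k<N$, and fix a deadline $t$. At level $j$, run until the exit from $\mathcal A_{2^j}$ or until the deadline. Move to level $j-1$ after an inward exit, to level $j+1$ after an outward exit, and to level $N$ if the deadline comes first. Stop at level $k_0$ or $N$. By (\ref{eq:inward}) and the restart property, $\Gamma$ of the level is a bounded submartingale. The number of steps is bounded, because the speed is. Hence the chain ends at level $N$ with probability at least $\Gamma(k)/\Gamma(N)$. On this event the vehicle has reached the deadline or the radius $2^N$ without meeting the target.

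For a general $|x_0|\ge r_1$ put $k=\lfloor\log_2|x_0|\rfloor$. Let $N$ be the least integer with $N>k_0$ and $2^N\ge\Lambda\sqrt t$. The vehicle must cross the radius $2^{k\wedge N}$ before time $\tau$. Restart there, use the chain if $k<N$, and then use (\ref{eq:stay}). This gives
\[
\PP(\tau>t)\ge\frac{\Gamma(k\wedge N)}{2\Gamma(N)},
\]
and (i) and (ii) follow from (\ref{eq:Gamma}). For (iii), choose instead $N>k$ with $2^N>2^k+\bar vt$, so that this radius cannot be reached by the deadline. Then $\PP(\tau\le t)\le1-\Gamma(k)/\Gamma(\infty)\le C4^{\alpha k}$. Let $t\to\infty$. \qed
\end{pf}

\subsection{Optimality of Stochastic Extremum Seeking}\label{subsec:es}

For the law (\ref{eq:law1})--(\ref{eq:law3}) we have $p=V_c\eta e_1$ and $w=Re_1$. We collect the filter states in $\zeta=(\bar J-f(x),\xi)$. The next lemma identifies the averaged generator.

\begin{lem}\label{lem:es}
There are constants $\nu_0>0$, $\nu_1$ and $\nu_2$, depending only on $b,\varepsilon,\sigma,D$, with the following properties. Put
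\begin{equation}\label{eq:beta}
\mathcal D=\frac{DV_c^2\nu_0}{n},\qquad\beta=\frac{2}{\sigma\nu_0}\Big(\nu_1+\frac{R}{V_c}\nu_2\Big).
\end{equation}
If $f,\Phi$ have scale $L$, then $|\mathcal G_a|\le CL^{-2}$. As $L\to\infty$, uniformly on the event $|\zeta_a|\le L$,
\begin{equation}\label{eq:Ges}
\mathcal G_a=\mathcal D(\Delta\Phi+\beta\nabla f\cdot\nabla\Phi)(x_a)+o(L^{-2}).
\end{equation}
Moreover, for fixed $b$ and $\varepsilon\to0$,
\begin{equation}\label{eq:nulim}
\frac{2\nu_1}{\sigma\nu_0}\to\frac bD,\qquad\nu_2\to\frac{b\sigma}{2D^2}.
\end{equation}
\end{lem}
\begin{pf}
See Appendix \ref{app:es}. \qed
\end{pf}

The gain $b$ may be taken arbitrarily close to $\sqrt{2D}/\sigma=D\beta^*$. So for $R=0$ the coefficient $\beta$ comes arbitrarily close to $\beta^*$, and the constant in Theorem \ref{thm:floor} is sharp. The limiting gain is the one at which the odometer loop, with $\varepsilon\to0$, loses mean-square stability.

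\begin{thm}\label{thm:upper}
Let $R\ge0$ and let Assumption \ref{ass}(a),(b) hold. Apply the law (\ref{eq:law1})--(\ref{eq:law3}), and put $\alpha=(2-n+\beta\kappa)/2$ with $\beta$ from (\ref{eq:beta}). For every initial pose:
\par\noindent(i) if $0<q<\alpha$, then $\E\tau^q\le C(1+|x_0|)^{2q}$;
\par\noindent(ii) if $q<\alpha\le0$, then $\PP(\tau<\infty)\ge c(1+|x_0|)^{2q}$.
\par\noindent The constants do not depend on the pose.
\end{thm}
\begin{pf}
The process $(x,Q,\eta,\zeta)$ is strong Markov, and we allow any initial $\zeta_0$ during the proof. Since $v$ and $\nabla f$ are bounded, (\ref{eq:law3}) has the form $\dd\zeta=(F\zeta+O(1))\dd t+\sigma(\varepsilon,1/\varepsilon)^T\dd B$. The matrix $F$ is triangular with eigenvalues $-\varepsilon$ and $-1/\varepsilon$. Apply It\^o's formula to the $k$th power of a quadratic Lyapunov function of $F$. For every integer $k\ge1$ and every stopping time $\rho$ of finite mean, this gives
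\begin{equation}\label{eq:filter}
\E|\zeta_\rho|^{2k}+\E\int_0^\rho|\zeta_t|^{2k}\dd t\le C(|\zeta_0|^{2k}+\E\rho),\qquad\E|\zeta_t|^{2k}\le C(\ee^{-ct}|\zeta_0|^{2k}+1).
\end{equation}

{\it Step 1: one annulus.} Let $x_0\in\mathcal A_L$ with $L$ large, $L\ge6R$. Localize as in the proof of Theorem \ref{thm:lower}, and let $\rho=\rho_L\wedge t$. By (\ref{eq:filter}), the expected time before $\rho$ during which $|\zeta|>L$ is at most $CL^{-2}(|\zeta_0|^2+\E\rho)$. Lemmas \ref{lem:avg} and \ref{lem:es} therefore give
\begin{equation}\label{eq:dynkin}
\E\Phi(x_\rho)-\Phi(x_0)=\mathcal D\,\E\int_0^\rho(\Delta\Phi+\beta\nabla f\cdot\nabla\Phi)\dd t+o(1)\Big(1+\frac{\E\rho}{L^2}\Big)+O\Big(\frac{|\zeta_0|^2}{L^4}\Big).
\end{equation}
Taking $\Phi=(|x|/L)^l$ with $l=|\beta|K+1$ and letting $t\to\infty$, we get $\E\rho_L\le C(L^2+|\zeta_0|^2)$. Now $\E\rho_L^{k+1}=(k+1)\E\int_0^{\rho_L}(\rho_L-t)^k\dd t$. The Markov property, (\ref{eq:filter}) and induction on $k$ yield
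\begin{equation}\label{eq:kac}
\E\rho_L^k\le C_k(L^2+|\zeta_0|^2)^k .
\end{equation}

Suppose now that $|x_0|=L$ and $|\zeta_0|\le2L$. For $\Phi=\varphi_\alpha(|x|/L)$, the integrand in (\ref{eq:dynkin}) is $o(L^{-2})$ by Assumption \ref{ass}(b). So the exit is outward with probability $1/(1+4^\alpha)+o(1)$. For every real $q$, uniformly in the initial state,
\begin{equation}\label{eq:Theta}
\E\big(|x_{\rho_L}|/L\big)^{2q}\to\Theta(q):=\frac{4^q+4^{\alpha-q}}{1+4^\alpha}\qquad(L\to\infty).
\end{equation}
The function $\Theta$ is strictly convex and $\Theta(0)=\Theta(\alpha)=1$. Hence $\Theta(q)<1$ in case (i) and $\Theta(q)>1$ in case (ii).

We also have $\rho_L\ge L/(2\bar v)$. Use the second bound of (\ref{eq:filter}) up to this time and the first bound after it. This gives $\E|\zeta_{\rho_L}|^{2k}\le C_kL^2$ for every $k$, so
\begin{equation}\label{eq:zetasmall}
\text{all positive moments of }|\zeta_{\rho_L}|/L\text{ tend to zero.}
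\end{equation}

{\it Step 2: the near field.} Fix any $L_0$, and let $0<|x_0|\le L_0$. By (\ref{eq:law2}), $\int_0^tv\,\dd s\ge V_c(D\eta_-t-\eta_+)$. This exceeds $L_0$ at a deterministic time $t_2$, whatever the sensor reports. Choose $\delta'>0$ with $\bar v\delta'(2+t_2)\le r_0$. Suppose that the heading $Q_te_1$ stays within $\delta'$ of $-x_0/|x_0|$ for $\delta'\le t\le t_2$. Then $|x_t|\le r_0$ at the first time when $\int_0^tv\,\dd s=|x_0|$. The heading is a Brownian motion on the sphere, so by the support theorem and compactness this event has probability at least some $\pi_0>0$. Therefore
\begin{equation}\label{eq:near}
\PP(\tau\le t_2)\ge\pi_0\qquad\text{for }|x_0|\le L_0\text{ and every initial }Q,\eta,\zeta .
\end{equation}

{\it Step 3: proof of (i).} Put $\Sigma=\max\{|x|,|\zeta|\}$. Divide time into steps of three kinds, and mark values at the end of a step by a prime.
\begin{itemize}
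\item If $\Sigma>L_0$ and $|\zeta|\le2|x|$, run until the exit from $\mathcal A_{|x|}$. By (\ref{eq:Theta}) and (\ref{eq:zetasmall}), $\E\Sigma'^{2q}\le\lambda\Sigma^{2q}$ with some $\lambda<1$ if $L_0$ is large.
\item If $\Sigma>L_0$ and $|\zeta|>2|x|$, run for a fixed time $t_1$. Then $\E\Sigma'^{2q}\le(\Sigma/2+\bar vt_1)^{2q}+\E|\zeta_{t_1}|^{2q}$. By (\ref{eq:filter}) this is at most $\lambda\Sigma^{2q}$ with some $\lambda<1$, if first $t_1$ and then $L_0$ are chosen large.
\item If $\Sigma\le L_0$, run for the time $t_2$. Then $\E\Sigma'^{2q}\le C_1$ for some $C_1\ge1$, and (\ref{eq:near}) applies.
\end{itemize}
Let $I_j$ indicate that the target has not been reached at the start of step $j$. Put $V_j=(\Sigma_j^{2q}+2C_1/\pi_0)I_j$. In each of the three cases the conditional mean of $V_{j+1}$ is at most $\lambda'V_j$, for a fixed $\lambda'<1$. By (\ref{eq:kac}), the duration $d_j$ of step $j$ satisfies
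\[
\E[d_j^qI_j]\le C\,\E V_j\le C\lambda'^{\,j}V_0 .
\]
Now sum $\tau\le\sum_jd_jI_j$, using subadditivity if $q\le1$ and Minkowski's inequality if $q>1$. We get $\E\tau^q\le CV_0$. This proves (i), because $|\zeta_0|=|f(x_0)|\le C+K\log(1+|x_0|)$.

{\it Step 4: proof of (ii).} Take $L_0$ large. By (\ref{eq:near}) we may assume $|x_0|>L_0$, and then $|\zeta_0|\le2|x_0|$. Use only steps of the first kind. Track $|x|^{2q}$ at the ends of the steps, setting it to zero forever once $|\zeta|>2|x|$, and stopping once $|x|\le L_0$. By (\ref{eq:Theta}) and (\ref{eq:zetasmall}) this is a submartingale. It is bounded by $(L_0/2)^{2q}$, so it converges. Each step multiplies it by $4^{\pm q}$ or by $0$, so its limit is positive only if it has been stopped. Hence the vehicle reaches $\{|x|\le L_0\}$ with probability at least $(2|x_0|/L_0)^{2q}$. Apply (\ref{eq:near}) once more. \qed
\end{pf}

Combining the two theorems gives the solution of the search problem.

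\begin{cor}\label{cor:main}
Let $R=0$ and let Assumption \ref{ass} hold.
\par\noindent(i) For $q>0$, an admissible controller with $\E\tau^q<\infty$ from every initial pose exists if and only if $q<\alpha^*$. In that case the least possible value of $\E\tau^q$ is of order $|x_0|^{2q}$ as $|x_0|\to\infty$, and the law (\ref{eq:law1})--(\ref{eq:law3}) attains this order.
\par\noindent(ii) In particular, a finite mean search time is possible if and only if
\[
\kappa>\tfrac n2\sqrt{n-1}\,\sigma\sigma_\theta .
\]
\par\noindent(iii) If $\alpha^*>0$, the ES law with suitable parameters reaches the target almost surely from every pose. If $\alpha^*<0$, the supremum of $\PP(\tau<\infty)$ over all admissible controllers is $|x_0|^{2\alpha^*+o(1)}$ as $|x_0|\to\infty$.
\end{cor}
\begin{pf}
Theorem \ref{thm:lower} gives $\E\tau^q=\infty$ for $q\ge\alpha^*$, $q>0$. With $t=|x_0|^2$ it gives $\E\tau^q\ge c|x_0|^{2q}$ when $\alpha^*>0$. It also gives the upper bound in (iii). For the other direction, take $b$ close to $D\beta^*$ and then $\varepsilon$ small. By (\ref{eq:nulim}), the exponent $\alpha$ in Theorem \ref{thm:upper} is then as close to $\alpha^*$ as we wish. \qed
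\end{pf}

Thus mapping, optimal filtering, steering and a higher top speed cannot improve the exponent over ES. The placement of the sensor, on the other hand, changes the answer completely.

\begin{cor}\label{cor:offset}
Let $R>0$, and let Assumption \ref{ass}(a),(b) hold with $\kappa>0$. Fix $b$ and a sufficiently small $\varepsilon$. For every $q>0$ and all sufficiently small $V_c$, the law (\ref{eq:law1})--(\ref{eq:law3}) gives $\E\tau^q\le C(1+|x_0|)^{2q}$ from every pose.
\end{cor}
\begin{pf}
By (\ref{eq:nulim}), $\nu_2>0$ for small $\varepsilon$. So $\beta\to\infty$ in (\ref{eq:beta}) as $V_c\to0$, and Theorem \ref{thm:upper}(i) applies. \qed
\end{pf}

An offset sensor probes the field without moving the center. The drift then has a part linear in $V_c$, while the diffusivity is quadratic in $V_c$. So a front-mounted sensor combined with a small bias velocity, the design used in \cite{Ghods,Lin}, crosses a barrier that no control algorithm can cross with a centered sensor. The price is a slower vehicle, and hence a larger constant $C$.

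\section{Examples}\label{sec:examples}

We evaluate the results for three families of fields, with $R=0$.

\subsection{Signal Maps with Circular Level Sets}

Let $f=f^*-\kappa\log|x|$ outside the target, extended smoothly inside. This is the log-distance model of received radio power. It also describes logarithmic sensing of any power law. Corollary \ref{cor:main} gives the following.

\begin{center}
\begin{tabular}{lcc}
\hline
 & $n=2$ & $n=3$\\
\hline
optimal tail exponent $\alpha^*$ & $\kappa/(\sigma\sigma_\theta)$ & $\kappa/(\sqrt2\sigma\sigma_\theta)-1/2$\\
finite mean search time & iff $\kappa>\sigma\sigma_\theta$ & iff $\kappa>3\sigma\sigma_\theta/\sqrt2$\\
almost sure success is possible & if $\kappa>0$ & if $\kappa>\sigma\sigma_\theta/\sqrt2$\\
a distant source is usually missed & -- & if $\kappa<\sigma\sigma_\theta/\sqrt2$\\
\hline
\end{tabular}
\end{center}

\subsection{Signal Maps with Elliptical Level Sets}

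Let $f=-\frac\kappa2\log(1+x^T\Xi x)$ with $\Xi$ positive definite. Assumption \ref{ass}(a),(b) holds. For $n\ge3$, Corollary \ref{cor:main} applies, and the thresholds do not depend on $\Xi$.

For $n=2$, ES still achieves every moment of order below $\kappa/(\sigma\sigma_\theta)$. In the plane the proof of Theorem \ref{thm:lower} uses only parts (a) and (c) of Assumption \ref{ass}. By Kantorovich's inequality, (c) holds with $\kappa$ replaced by $\bar\kappa=\kappa\operatorname{tr}\Xi/(2\sqrt{\det\Xi})$. The optimal exponent therefore lies between $\kappa/(\sigma\sigma_\theta)$ and $\bar\kappa/(\sigma\sigma_\theta)$. The gap comes from the cross product in (\ref{eq:haar}): a planar vehicle that steers can drift along level sets. We do not determine the exact exponent in this case.

\subsection{Algebraically Decaying Signal Maps}

The steady concentration around a diffusing source in $\mathbb R^3$ is $f=I_0/|x|$ outside the target. Here $\kappa=0$ and $\alpha^*=-1/2$. By Theorem \ref{thm:lower}(iii), every admissible controller satisfies $\PP(\tau<\infty)\le C/|x_0|$. This is the order of the hitting probability of a Brownian particle with no sensor at all. The source strength and all of the controller's computation can affect only the constant.

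\section{Conclusion}

We have found the exact limit that heading noise and sensor noise impose on source seeking with a centered sensor. It is expressed by the single constant $\beta^*$, which bounds the ratio of drift to diffusivity for all causal controllers. This constant fixes the threshold for a finite mean search time and the optimal tail exponent. A stochastic ES law with forward velocity regulation approaches the limit, and with an offset sensor it overcomes the limit.

Some questions remain open. We have not settled almost sure success at the borderline $\alpha^*=0$, nor the exact exponent for non-circular planar fields. Our model has no translational noise. With such noise the vehicle cannot lower its diffusivity at will, and we expect a positive threshold to return for offset sensors.

\appendix

\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}

We first compare the true and frozen experiments on one time window, and then add up the windows. All errors are bounded by second moments of $p$, never by the speed limit alone. This is what makes the result uniform over controllers.

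\subsection{One Window}

Condition on $\mathcal F_a$ and shift $a$ to $0$. Then $x_0,Q_0,p_0$ are deterministic, and $u,w,p$ are functionals of $\hat B$. Write $\E$ and $\hE$ for the true and frozen expectations. For $S\ge T$ put
\[
M_S=\E\Big[m_0+m_S+\int_0^Sm_s\dd s\Big],\qquad y_s=x_s+Q_sw_s-x_0,\qquad X=Q_T-\ee^{-DT}Q_0 .
\]
We have $y_s=z_s-x_0+Q_s(p_s+w_s)$ and $z_0-x_0=-Q_0p_0$. So (\ref{eq:z}) gives, for $s\le S$,
\begin{equation}\label{eq:disp}
\E|z_s-x_0|^2\le CSM_S,\qquad\int_0^S\E|y_s|^2\dd s\le CS^2M_S,\qquad|z_s-x_0|+|y_s|\le CS .
\end{equation}
The same bounds hold under $\hE$, with the corresponding quantity $\hat M_S$.

The density of the true law with respect to the frozen law is
\[
Z_s=\exp\Big(\int_0^sh\,\dd\hat B-\frac12\int_0^sh^2\dd r\Big),\qquad h_s=\frac{f(x_0+y_s)-f(x_0)}{\sigma},\qquad|h_s|\le\frac{C|y_s|}{L}.
\]
The squared Hellinger distance is at most the relative entropy, so
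\[
\varpi^2:=\hE(\sqrt{Z_S}-1)^2\le\E\log Z_S=\frac12\E\int_0^Sh^2\dd s\le CS^2L^{-2}M_S .
\]
Note that $Z-1=2\sqrt Z(\sqrt Z-1)-(\sqrt Z-1)^2$. For a bounded $\mathcal F_S$-measurable $G$, this identity and the triangle inequality give
\begin{equation}\label{eq:hell}
|\E G-\hE G|\le2(\E G^2)^{1/2}\varpi+\|G\|_\infty\varpi^2,\qquad(\hE G^2)^{1/2}\le(\E G^2)^{1/2}+\|G\|_\infty\varpi .
\end{equation}

{\it A crude estimate.} Take $G=\nabla\Phi(x_0)\cdot Xp_S$. In the frozen experiment $X$ has mean zero and is independent of $p_S$, so $\hE G=0$. Replacing $\nabla\Phi(x_0)$ by $\nabla\Phi(z_S)$ costs at most $CSL^{-2}M_S$ by (\ref{eq:disp}). Hence (\ref{eq:hell}) yields
\begin{equation}\label{eq:crude}
\big|\E[\nabla\Phi(z_S)\cdot Xp_S]\big|\le CS^2L^{-2}M_S\qquad\text{for all }S\ge T .
\end{equation}

{\it Transfer of second moments.} From now on let $S=T$ and $M=M_T$. Apply (\ref{eq:hell}) to $G=|p_s|^2$ with $s\le T$, and to $G=(m_0+m_T+\int_0^Tm\,\dd s)^{1/2}\le C\sqrt T$. Since $T^{3/2}\le L$, we get
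\begin{equation}\label{eq:transfer}
\big|\E|p_s|^2-\hE|p_s|^2\big|\le CTL^{-1}(\E m_s+M),\qquad\hat M_T\le CM .
\end{equation}

{\it A fine estimate.} By (\ref{eq:z}), the drift of $\Phi(z_t)$ is $2D\nabla\Phi(z_t)\cdot Q_tp_t+\iota_t$, where
\[
\iota_t=\frac{\sigma_\theta^2}{2}\Big(|p_t|^2\Delta\Phi(z_t)-(Q_tp_t)^T\nabla^2\Phi(z_t)Q_tp_t\Big).
\]
We claim that
\begin{equation}\label{eq:fine}
\E\big[2D\nabla\Phi(z_T)\cdot Xp_T+\iota_T\big]=\mathcal G_0+O(T^{5/2}L^{-3}M).
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm of the frozen law. We have $\dd Z=Zh\,\dd\hat B$ and $|h|\le CT/L$, so
\[
\|Z_s-1\|^2\le2\hE\int_0^Th^2\dd r+CT^2L^{-2}\int_0^s\|Z_r-1\|^2\dd r .
\]
As $T^3\le L^2$, Gronwall's inequality gives $\|Z_s-1\|\le CTL^{-1}M^{1/2}$ for $s\le T$. Define
\[
\mathcal N=\frac1\sigma\int_0^T\nabla f(x_0)\cdot y_s\,\dd\hat B_s .
\]
Then $Z_T-1-\mathcal N$ is the It\^o integral of $(Z-1)h+(h-\nabla f(x_0)\cdot y/\sigma)$. The second summand is at most $CT|y|/L^2$ in absolute value. Therefore $\|Z_T-1-\mathcal N\|\le CT^{5/2}L^{-2}M^{1/2}$. Together with Taylor's formula for $\nabla\Phi$ and (\ref{eq:disp}), this gives
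\begin{equation}\label{eq:taylor}
\big\|Z_T\nabla\Phi(z_T)-\nabla\Phi(x_0)-\nabla^2\Phi(x_0)(z_T-x_0)-\mathcal N\nabla\Phi(x_0)\big\|\le CT^{5/2}L^{-3}M^{1/2}.
\end{equation}
Since $\|Xp_T\|\le CM^{1/2}$, it remains to pair the three explicit terms with $Xp_T$ under $\hE$. The first gives zero. For the other two we condition on $\hat B$, which fixes $u,w,p$, and average over $Q$.

The mean of $Q_s\otimes Q_s$ is $(Q_0\otimes Q_0)\ee^{s\Omega}$. Here $\Omega$ is a symmetric nonpositive matrix whose kernel consists of the $SO(n)$-invariant tensors. So this mean tends exponentially to the Haar average, and its derivative tends exponentially to zero. Fix unit vectors $g,g',\bar p$ and define a linear form $\ell_s$ by
\[
\ell_s(p')=\hE[(g\cdot Q_s\bar p)(g'\cdot Q_sp')]-\ee^{-2Ds}(g\cdot Q_0\bar p)(g'\cdot Q_0p').
\]
Then, for some $0<c\le D$,
\[
\ell_0=0,\qquad\ell_s=H(g,\bar p;g',\cdot)+O(\ee^{-cs}),\qquad\dot\ell_s=O(\ee^{-cs}).
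\]
By the Markov property of $Q$, we have $\hE[(g\cdot X\bar p)(g'\cdot Q_sp')]=\ee^{-D(T-s)}\ell_s(p')$. Also $\ee^{-D(T-r)}u_r$ is the $r$-derivative of $\ee^{-D(T-r)}p_r$. Integration by parts gives
\[
\hE\big[(g\cdot X\bar p)\,g'\cdot(x_s-x_0)\mid\hat B\big]=\ee^{-D(T-s)}\ell_s(p_s)-\int_0^s\ee^{-D(T-r)}\dot\ell_r(p_r)\,\dd r .
\]
Since $z_T=x_T-Q_Tp_T$ and $y_s=x_s-x_0+Q_sw_s$, it follows that
\begin{align}
\hE\big[(g\cdot X\bar p)\,g'\cdot(z_T-x_0)\mid\hat B\big]&=O\Big(\ee^{-cT}\int_0^T|p_r|\dd r\Big),\label{eq:cov1}\\
\hE\big[(g\cdot X\bar p)\,g'\cdot y_s\mid\hat B\big]&=\ee^{-D(T-s)}H(g,\bar p;g',p_s+w_s)+O\Big(\ee^{-cT}\Big(m_s^{1/2}+\int_0^s|p_r|\dd r\Big)\Big).\label{eq:cov2}
\end{align}

By (\ref{eq:cov1}) and linearity, the Hessian term of (\ref{eq:taylor}) contributes $O(T\ee^{-cT}L^{-2}M)$. Next, $\hat B$ remains a Brownian motion when the whole path of $Q$ is added to the initial $\sigma$-field. So the average over $Q$ commutes with the It\^o integral that defines $\mathcal N$. By (\ref{eq:cov2}) and the It\^o isometry,
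\[
\hE[\mathcal N\,\nabla\Phi(x_0)\cdot Xp_T]=\frac1\sigma\hE H\big(\nabla\Phi(x_0),p_T;\nabla f(x_0),\mu_0\big)+O(T\ee^{-cT}L^{-2}M).
\]
In $\E\iota_T=\hE[Z_T\iota_T]$, replacing $Z_T$ by $1$ and $z_T$ by $x_0$ costs $O(TL^{-3}M)$. Averaging over $Q_T$ then gives
\[
\frac{\sigma_\theta^2}{2}\Big(1-\frac1n\Big)\Delta\Phi(x_0)\hE|p_T|^2=\frac Dn\Delta\Phi(x_0)\hE|p_T|^2,
\]
up to $O(\ee^{-cT}L^{-2}M)$. Since $T\ee^{-cT}\le C/L$, the claim (\ref{eq:fine}) follows.

\subsection{Summation over Windows}

Write $X_a$ and $M_{a,S}$ for the quantities $X$ and $M_S$ of the window that starts at time $a$. Put $\mathcal M=\E\int_0^\rho m\,\dd t$. As $m$ is bounded,
\begin{equation}\label{eq:mass}
\E\int_0^\rho M_{a,S}\,\dd a\le3S(\mathcal M+CS).
\end{equation}
We have $|\Phi(x)-\Phi(z)|\le C/L$. So It\^o's formula gives
\[
\E\Phi(x_\rho)-\Phi(x_0)=\int_0^\infty\E\big[\ind_{\{t<\rho\}}\big(2D\nabla\Phi(z_t)\cdot Q_tp_t+\iota_t\big)\big]\dd t+O(L^{-1}).
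\]
With $j_t=\lfloor t/T\rfloor$, insert the telescoping sum
\[
Q_t=\sum_{j=1}^{j_t}\ee^{-D(j-1)T}X_{t-jT}+\ee^{-Dj_tT}Q_{t-j_tT}
\]
in the first term. The last summand contributes $O(T/L)$ in total.

In the $j$th summand, replace $\ind_{\{t<\rho\}}$ by $\ind_{\{t-jT<\rho\}}$. The two indicators differ on a time interval of length at most $jT$. So the cost is $O(\ee^{-D(j-1)T}jT/L)$, and these costs sum to $O(T/L)$. Treat $\iota_t$ like the summand $j=1$, discarding the times $t<T$, at a cost $O(T/L^2)$.

Now set $a=t-jT$. The indicator $\ind_{\{a<\rho\}}$ is $\mathcal F_a$-measurable, so the window estimates apply. For $j\ge2$, (\ref{eq:crude}) and (\ref{eq:mass}) bound the total by
\[
C\sum_{j\ge2}\ee^{-D(j-1)T}(jT)^3L^{-2}(\mathcal M+jT)\le C\mathcal E .
\]
For $j=1$, (\ref{eq:fine}) and (\ref{eq:mass}) give $\E\int_0^\rho\mathcal G_a\dd a+O(T^{7/2}L^{-3}(\mathcal M+T))$. Because $T^{7/2}=L^{1/2}$, this proves (\ref{eq:avg}).

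To prove (\ref{eq:shift}), first replace $\hE_a$ by the true conditional expectation. By (\ref{eq:transfer}) and (\ref{eq:mass}) this costs $O(T^2L^{-3}(\mathcal M+T))$. The conditional expectation can now be dropped. Replacing $\chi(x_a)$ by $\chi(x_{a+s})$ costs $O(TL^{-3}(\mathcal M+T))$. Shifting the interval of integration by $s$ costs $O(TL^{-2})$. All three errors are $O(\mathcal E)$. \qed

\section{Proof of Lemma \ref{lem:es}}\label{app:es}

\subsection{The Averaged Generator}

In the frozen experiment, write $B$ for $\hat B$ and extend it to a two-sided Brownian motion. The vector $(\bar J-f(x_a),\xi)$ starts at $\zeta_a$ and solves the stable linear equation $\dd\zeta=F\zeta\,\dd t+\sigma(\varepsilon,1/\varepsilon)^T\dd B$. Let $\bar\zeta=(\bar\zeta^1,\bar\xi)$ be its stationary Gaussian solution.

By (\ref{eq:eta}), $y=\log\eta$ satisfies
\[
\dot y=\ee^{-y}-\varepsilon\ee^y-c_b+b\sat(\xi).
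\]
The $y$-derivative of the right side is at most $-2\sqrt\varepsilon$, and $\sat$ is $1$-Lipschitz. So there is a stationary adapted solution $\bar\eta\in[\eta_-,\eta_+]$ driven by $\bar\xi$, and
\begin{equation}\label{eq:forget}
|\eta_{a+s}-\bar\eta_{a+s}|\le C(1+|\zeta_a|+|\bar\zeta_a|)\ee^{-cs},
\end{equation}
with $C,c$ depending on $\varepsilon$. Define
\[
\nu_0=\E\bar\eta_0^2,\qquad\nu_1=\E\Big[\bar\eta_0\int_{-\infty}^0\ee^{Ds}\bar\eta_s\,\dd B_s\Big],\qquad\nu_2=\E\Big[\bar\eta_0\int_{-\infty}^0\ee^{Ds}\dd B_s\Big].
\]
If $|\zeta_a|\le L$, then (\ref{eq:forget}) and the It\^o isometry give
\[
\hE_a|p_{a+T}|^2=V_c^2\nu_0+O(L\ee^{-cT}),\qquad\hE_a[p_{a+T}\cdot\mu_a]=V_c^2\nu_1+V_cR\nu_2+O(L\ee^{-cT}).
\]
The vectors $p$ and $\mu$ are parallel, so the cross product in (\ref{eq:haar}) vanishes. Substitution in (\ref{eq:G}) proves (\ref{eq:Ges}). The bound $|\mathcal G_a|\le CL^{-2}$ holds because $p$ and $\hE_a|\mu_a|^2$ are bounded.

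\subsection{The Limit $\varepsilon\to0$}

Put $\mathcal S_s=\int_{-s}^0\sat(\bar\xi_r)\dd r$. We use the Gaussian concentration inequality \cite[Theorem 5.5]{BLM}: if $G$ is a $\Lambda$-Lipschitz function of a standard Gaussian vector, then $\E\ee^{\lambda(G-\E G)}\le\ee^{\lambda^2\Lambda^2/2}$ for all real $\lambda$. By conditioning on finitely many coordinates, it extends to functionals of $B$ that are $\Lambda$-Lipschitz in Cameron--Martin directions.

The filter (\ref{eq:law3}) has gain at most one at every frequency. So $\mathcal S_s$ is $\sigma\sqrt s$-Lipschitz in these directions, and it has mean zero by symmetry. Since $b^2\sigma^2<2D$, we can fix $k>2$ with $c_0:=D-(k-1)b^2\sigma^2/2>0$. Then, uniformly in $\varepsilon$,
\begin{equation}\label{eq:dom}
\big\|\exp(-c_bs+b\mathcal S_s)\big\|_{L^k}\le\ee^{-c_0s}.
\end{equation}
Variation of constants in (\ref{eq:eta}), with the boundary term removed by (\ref{eq:dom}), gives
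\begin{equation}\label{eq:rep}
\bar\eta_0=\int_0^\infty\exp\Big(-c_bs+b\mathcal S_s-\varepsilon\int_{-s}^0\bar\eta_r\dd r\Big)\dd s .
\end{equation}
In particular $\|\bar\eta_0\|_{L^k}\le1/c_0$. So for each $s$ the last term of the exponent tends to zero in probability.

By (\ref{eq:law3}),
\[
\int_{-s}^0\bar\xi_r\dd r=\sigma(B_0-B_{-s})-\int_{-s}^0\bar\zeta^1_r\dd r-\varepsilon(\bar\xi_0-\bar\xi_{-s}).
\]
The variance of $\bar\zeta^1$ is $\varepsilon\sigma^2/2$, and that of $\bar\xi$ is at most $\sigma^2/(2\varepsilon)$. Also $|\sat(\xi)-\xi|\le\varepsilon^2|\xi|^3/3$. Hence $\mathcal S_s\to\sigma(B_0-B_{-s})$ in $L^1$. By (\ref{eq:dom}), the integrand of (\ref{eq:rep}) converges in $L^2$ for each $s$, and its $L^2$ norm is dominated by $\ee^{-c_0s}$. Therefore $\bar\eta_t$ converges in $L^2$, uniformly in $t$ by stationarity, to
\[
\eta^\circ_t=\int_{-\infty}^t\exp\big(-c_b(t-s)+b\sigma(B_t-B_s)\big)\dd s .
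\]
So each $\nu_i$ converges to the corresponding moment $\nu_i^\circ$ of $\eta^\circ$.

The process $\eta^\circ$ is stationary and square integrable, and it solves $\dd\eta^\circ=(1-D\eta^\circ)\dd t+b\sigma\eta^\circ\dd B$. Thus
\[
\eta_0^\circ=\frac1D+b\sigma\int_{-\infty}^0\ee^{Ds}\eta_s^\circ\,\dd B_s .
\]
It follows that $\E\eta_0^\circ=1/D$, and the It\^o isometry gives $\nu_1^\circ=b\sigma\nu_0^\circ/(2D)$ and $\nu_2^\circ=b\sigma/(2D^2)$. This proves (\ref{eq:nulim}). \qed

\begin{thebibliography}{99}

\bibitem{AKP} M.~Abdelgalil, M.~Krstic, and J.~I. Poveda. Stochastic Lie-bracket approximations for zeroth-order optimization on manifolds. arXiv:2609.38069, 2026.

\bibitem{Auconi} A.~Auconi, M.~Novak, and B.~M. Friedrich. Gradient sensing in Bayesian chemotaxis. arXiv:2111.09630, 2021.

\bibitem{Azuma} S.~Azuma, M.~S. Sakar, and G.~J. Pappas. Stochastic source seeking by mobile robots. {\it IEEE Transactions on Automatic Control}, 57(9), 2012.

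\bibitem{Betancourt} J.~M. Betancourt, M.~P. Leighton, T.~Emonet, B.~B. Machta, and M.~C. Abbott. Discrete turn strategies emerge in information-limited navigation. arXiv:2602.23324, 2026.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Cochran} J.~Cochran and M.~Krstic. Nonholonomic source seeking with tuning of angular velocity. {\it IEEE Transactions on Automatic Control}, 54(4), 2009.

\bibitem{Ghods} N.~Ghods and M.~Krstic. Speed regulation in steering-based source seeking. {\it Automatica}, 46(2), 2010.

\bibitem{Guay} M.~Guay, S.~Wang, E.~Z. Cao, and S.~Damjanovic. Dual-mode extremum seeking for a class of unknown controlled diffusions. arXiv:2611.18923, 2026.

\bibitem{Jamieson} K.~G. Jamieson, R.~D. Nowak, and B.~Recht. Query complexity of derivative-free optimization. arXiv:1209.2434, 2012.

\bibitem{KW} M.~Krstic and H.-H. Wang. Stability of extremum seeking feedback for general nonlinear dynamic systems. {\it Automatica}, 36(4), 2000.

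\bibitem{Kushner} H.~J. Kushner. {\it Approximation and Weak Convergence Methods for Random Processes}. MIT Press, 1984.

\bibitem{Lamperti} J.~Lamperti. Criteria for stochastic processes II: Passage-time moments. {\it Journal of Mathematical Analysis and Applications}, 7, 1963.

\bibitem{Lin} J.~Lin, S.~Song, K.~You, and M.~Krstic. Stochastic source seeking with forward and angular velocity regulation. {\it Automatica}, 83, 2017. Preprint on arXiv, November 2016.

\bibitem{LKavg} S.-J. Liu and M.~Krstic. Stochastic averaging in continuous time and its applications to extremum seeking. {\it IEEE Transactions on Automatic Control}, 55(10), 2010.

\bibitem{LKsource} S.-J. Liu and M.~Krstic. Stochastic source seeking for nonholonomic unicycle. {\it Automatica}, 46(9), 2010.

\bibitem{Long} J.~Long, S.~W. Zucker, and T.~Emonet. Feedback between motion and sensation provides nonlinear boost in run-and-tumble navigation. {\it PLoS Computational Biology}, 13(3), 2017.

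\bibitem{Mattingly} H.~H. Mattingly, K.~Kamino, B.~B. Machta, and T.~Emonet. {\it E. coli} chemotaxis is information-limited. arXiv:2102.11732, 2021.

\bibitem{Mesquita} A.~R. Mesquita, J.~P. Hespanha, and K.~{\AA}str\"om. Optimotaxis: A stochastic multi-agent optimization procedure with point measurements. In {\it Hybrid Systems: Computation and Control}. Springer, 2008.

\bibitem{Novak} M.~Novak and B.~M. Friedrich. Bayesian gradient sensing in the presence of rotational diffusion. arXiv:2002.08138, 2020.

\bibitem{Olsen} K.~S. Olsen, M.~Tarama, and H.~L\"owen. Information bound on navigation speed in smart active matter. arXiv:2602.23988, 2026.

\bibitem{Stankovic} M.~S. Stankovi\'c and D.~M. Stipanovi\'c. Extremum seeking under stochastic noise and applications to mobile sensors. {\it Automatica}, 46(8), 2010.

\bibitem{Strong} S.~P. Strong, B.~Freedman, W.~Bialek, and R.~Koberle. Adaptation and optimal chemotactic strategy for {\it E. coli}. {\it Physical Review E}, 57, 1998.

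\bibitem{WangS} B.~Wang and I.~Sitaldin. Partial-scan-and-move source seeking for mobile robots. arXiv:2609.23786, 2026.

\bibitem{Zhang} C.~Zhang, D.~Arnold, N.~Ghods, A.~Siranosian, and M.~Krstic. Source seeking with non-holonomic unicycle without position measurement and with tuning of forward velocity. {\it Systems \& Control Letters}, 56(3), 2007.

\end{thebibliography}

\end{document}
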